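# The Least Cosmic Creation of Vector Bosons and the Rigid State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The creation of longitudinal vector bosons is considered in a flat universe whose equation of state $w$ is an arbitrary function of time, restricted only by the dominant energy condition. We prove that no such history removes the mass singularity of this effect, and we find its least possible strength. It is logarithmic, with an exact coefficient, and the logarithm is cut off by the integral of motion $(m^2H)^{1/3}$ of the rigid state. The rigid state attains the bound, and any history that comes close to it is close to rigid. For creation from a vacuum given at a finite time, the effective Rayleigh–Jeans temperature of the relativistic bosons is at least $H_I/\pi$. After inflation, every admissible history creates a comoving density of at least $(a_eH_{\rm inf})^3[\ln(H_{\rm inf}/M)-C]/3\pi^3$ bosons of mass $M$, and the coefficient $1/3\pi^3$ is optimal. For histories with $w\le w_0<1$ the logarithm becomes a power with the optimal exponent $(1-w_0)/(1+w_0)$.

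## 1. Statement of the Problem

This paper determines how few longitudinal vector bosons an expanding universe can create. In Conformal General Relativity, Pervushin and Proskurin [1] found intensive creation of $W,Z$ bosons in the rigid state $\varphi^2=\varphi_I^2(1+2H_I\eta)$ of the dilaton. They traced it to the mass singularity, and associated with it a temperature of order $H_I$ and the integral of motion $(m^2H)^{1/3}$. The evidence [1–3] is a numerical solution for this one history and an estimate of the relaxation time.

The same mechanism now serves as a source of vector dark matter. It has been computed for a radiation era after inflation [4], for reheating with constant $-1/3<w<1$ [5–7], and for particular inflaton models [8]. These works fix the history and use matched approximations or numerical integration. The bounds of Visser and Boonserm [9] are upper bounds, or lower bounds near a solvable background. Ageeva and Stepanov [10] have recently obtained lower bounds for massless modes from trace identities.

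We know of no lower bound for massive bosons that covers all histories. There are two obstacles. A variable $w$ can resonantly return a chosen mode towards the vacuum. Moreover, the growing mass gives the mode equation a negative spectrum, which enters the trace identities with the unfavourable sign.

We overcome both by an estimate showing that creation is irreversible after averaging over momenta. Two ideas are borrowed from spectral theory: logarithmic integrals of the transmission coefficient [11], and the control of a spectral measure by local values of solutions [12]. The $k^{-3}$ law that appears in our extremal case is known for massless fields [13].

We first fix the theory and derive the estimates. The lower bounds and the proof of their optimality follow in the last section.

## 2. Theory

The dilaton zero mode gives a vector boson the running mass $m(\eta)=y_v\varphi(\eta)$ in flat conformal space-time. As in [1], the vector field is linear. Its background is taken as given. We assume that $H=\varphi'/\varphi$ is positive and locally Lipschitz. The same equations describe a minimally coupled Proca field of mass $M$ in Standard Cosmology, with $m=aM$ and $H=a'/a$.

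The equation of state is defined by $(1/H)'=(1+3w)/2$. The dominant energy condition $-1\le w\le1$ means $-1\le(1/H)'\le2$, or equivalently

$$
H/m\ \text{ does not increase},\qquad m^2H\ \text{ does not decrease}. \tag{1}
$$

The first quantity is constant in de Sitter space and the second in the rigid state. Oscillations of $w$ and any number of accelerated stages are allowed.

A longitudinal mode $v$ with canonical momentum $P$ has the Hamiltonian $\frac12(\omega^2P^2/m^2+m^2v^2)$, where $\omega^2=k^2+m^2$ [3]. The variables $q=mv/\sqrt\omega$ and $p=-\sqrt\omega P/m$ obey

$$
q'=\Delta'q-\omega p,\qquad p'=-\Delta'p+\omega q,\qquad \Delta=\ln\frac{m}{\sqrt\omega}. \tag{2}
$$

With $s=m/\omega$ we have

$$
\Delta'=H\Big(1-\frac{s^2}2\Big),\qquad \epsilon\equiv\frac{\Delta'}{\omega}=\frac Hm\Big(s-\frac{s^3}{2}\Big). \tag{3}
$$

The state is the vacuum at $\eta_I$, and particles are counted at $\eta_F$. If $U\in SL(2,\mathbb R)$ is the transfer matrix of (2) between these times, the distribution function of [1] is

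$$
N_k=\sinh^2 r,\qquad r=\ln\|U\| .
$$

Choose a reference instant $\eta=0$ at which the boson is light, and denote values there by an asterisk:

$$
H_*\ge4m_*,\qquad T_*\equiv(m_*^2H_*)^{1/3}.
$$

The final time is any time with $H(\eta_F)\le m(\eta_F)$. Let $\eta_1\ge0$ be the first instant with $H=4m$, and put $m_1=m(\eta_1)$. By (1), $4m_1^3\ge T_*^3$.

We treat two kinds of initial data, labelled by an exponent $d$.

- **$d=1$:** $\eta_I=0$, so that $H_*=H_I$. These are the cosmic initial data of [1].
- **$d=3$:** $\eta_I\le-1/T_*$, with any prehistory obeying (1). This includes inflation.

Integrating the bounds on $(1/H)'$ gives $H\ge h_d$ on $[\eta_I,\eta_F]$, where

$$
h_d=\frac{H_*}{1+2H_*\eta}\quad(\eta\ge0),\qquad h_1=0,\quad h_3=\frac{H_*}{1-H_*\eta}\quad(\eta<0). \tag{4}
$$

Sudden switching gives $N_k$ a slowly decreasing tail, and the number integral diverges [2,3]. A lower bound on that integral would be empty. We therefore suppress the momenta $k>H_*$ and bound the finite yield

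$$
I_d=\int_0^\infty \mu_d(k)\,N_k\,\frac{dk}{k},\qquad \mu_d(k)=\min\Big\{\Big(\frac{k}{H_*}\Big)^d,\ \frac{H_*}{k}\Big\}. \tag{5}
$$

Below, $C$ and $c$ are positive absolute constants unless another dependence is stated. In particular, they do not depend on the history, the mass, $\eta_I$ or $\eta_F$.

## 3. Method

We average over momenta with the Poisson kernel,

$$
\langle F\rangle_\kappa=\int_0^\infty P_\kappa(k)F(k)\,dk,\qquad P_\kappa(k)=\frac{2\kappa}{\pi(k^2+\kappa^2)} .
$$

It satisfies $\langle1\rangle_\kappa=1$, $\langle\ln k\rangle_\kappa=\ln\kappa$ and $\langle k^{\pm1/2}\rangle_\kappa=\sqrt2\,\kappa^{\pm1/2}$.

### Two elementary tools

The transfer matrix of any time interval obeys

$$
r\le\int|\Delta'|\,d\eta,\qquad\text{and}\qquad r\le2\sup|\epsilon|+\operatorname{Var}\epsilon\quad\text{if }|\epsilon|\le\tfrac12. \tag{6}
$$

The first bound (cf. [9]) follows from $(q^2+p^2)'=2\Delta'(q^2-p^2)$. For the second, the function $\mathcal E=q^2+p^2-2\epsilon qp$ satisfies $|\mathcal E'|=2|\epsilon'qp|\le2|\epsilon'|\mathcal E$. Since $\|U^{-1}\|=\|U\|$, adding an interval at either end changes the total $r$ by at most the $r$ of that interval.

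The second tool concerns $u=p/\sqrt\omega$, for which $u'+Hu=\sqrt\omega\,q$ and

$$
u''+(k^2-V)u=0,\qquad V=H^2-H'-m^2 . \tag{7}
$$

Keep the mass constant outside $[\eta_I,\eta_F]$. Then (7) is the eigenvalue equation of the self-adjoint operator $(\partial_\eta+H)^\dagger(\partial_\eta+H)-m^2$ on the whole line.

Let $u^{\rm in}$ and $u^{\rm out}$ be the solutions equal to $\sqrt{k/\omega}\,e^{-i\omega\eta}$, up to a phase, before $\eta_I$ and after $\eta_F$ respectively. Divided by $\sqrt{1+N_k}$, the functions $u^{\rm in}$ and $\bar u^{\rm out}$ are the two scattering states of this operator. They are orthonormal with the measure $dk/2\pi$ [14]. Bessel's inequality therefore gives, for either solution and any square-integrable $f$ of compact support,

$$
\int_0^\infty\frac{dk}{2\pi}\,\frac{\left|\int fu_k\,d\eta\right|^2}{1+N_k}\le\int|f|^2d\eta . \tag{8}
$$

The negative spectrum would only add a positive term on the left, so it is harmless here.

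### Irreversibility of creation

Put $h=H-m$ and $u=u^{\rm in}$. At $\eta_1$ define

$$
A=\frac12\Big[u+\frac ik(u'+hu)\Big],\qquad B=\frac12\Big[u-\frac ik(u'+hu)\Big].
$$

The Wronskian gives $|A|^2-|B|^2=1$. We claim that, whatever the later history,

$$
\langle\ln(1+N)\rangle_\kappa\ge\langle\ln|A|^2\rangle_\kappa-C\sqrt{m_1/\kappa}\qquad(\kappa\ge m_1). \tag{9}
$$

Consider the window of length $\ell=1/(16m_1)$ following $\eta_1$. There $(1/m)'=-H/m\ge-4$, so $m\le\frac43m_1$. By (1), $H/m\ge4(3/4)^3>1$, so the window ends before $\eta_F$. Also $|V|\le48m^2\le1/(3\ell^2)$. Choose units with $\ell=1$, and put $Y=|A|^2/(1+N_k)$.

For $k\ge1$ and $0\le t\le1$, the Volterra form of (7) gives

$$
u(\eta_1+t)=Ae^{-ikt}+Be^{ikt}+O(|A|/k).
$$

Take $f=e^{i\nu t}$ on the window, with $\nu>0$. Since $|B|\le|A|$, inequality (8) gives

$$
\int_1^\infty\frac{dk}{2\pi}\,Y(k)\,\big[\sigma(k-\nu)-C/k\big]_+^2\le1,\qquad \sigma(x)=\Big|\frac{2\sin(x/2)}{x}\Big| .
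$$

Multiply by $P_\kappa(\nu)$, integrate over $\nu$, and keep only $|\nu-k|\le\sqrt k$. In this range $P_\kappa(\nu)\ge P_\kappa(k)(1+k^{-1/2})^{-2}$. We also have $[\sigma-C/k]_+^2\ge\sigma^2-2C/k$ and $\int_{|x|\le\sqrt k}\sigma^2dx\ge2\pi-8/\sqrt k$. Hence, for some constant $C_1\ge1$,

$$
\int_K^\infty P_\kappa\,\theta\,Y\,dk\le1,\qquad \theta=1-\frac{C_1}{\sqrt k},\qquad K=4C_1^2 .
$$

Because $\theta\ge\frac12$, we have $\ln Y\le\theta Y-1+2C_1/\sqrt k$. Consequently

$$
\int_K^\infty P_\kappa\ln Y\,dk\le\frac K\kappa+\frac{C}{\sqrt\kappa}.
$$

For $k\le K$, use in (8) the indicator functions of $0\le t\le t_0$ and $0\le t\le t_0/2$. Here $t_0$ is a small constant depending only on $K$. With $u_0,u_0'$ the values at $t=0$, we have on these intervals

$$
u=u_0+u_0't+O(K^2t_0^2)\,(|u_0|+t_0|u_0'|).
$$

The two integrals of $u$ therefore bound $|u_0|+|u_0'|$, and hence $k|A|$. Thus $\int_0^Kk^2Y\,dk\le C$. The inequalities $\ln Y\le k^2Y+2\ln_+(1/k)$ and $P_\kappa\le1/\kappa$ now give $\int_0^KP_\kappa\ln Y\,dk\le C/\kappa$. Adding the two ranges and restoring units proves (9).

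### Comparison with the rigid state

Next we show that, for every $\kappa>0$,

$$
\langle\ln|A|^2\rangle_\kappa\ge\ln\Big[\frac1\pi\Big(\frac{H_*}{\kappa}\Big)^d\Big]-C\sqrt{m_1/\kappa}. \tag{10}
$$

First we remove the branch point of $\omega$ from the initial data. Let $\tilde u$ solve (7) with $\tilde u=1$ and $\tilde u'+h\tilde u=-ik$ at $\eta_I$. Matching gives $\tilde u=c_1u+c_2\bar u$, with

$$
(|c_1|+|c_2|)^2=\frac{\omega(\eta_I)+m(\eta_I)}{k}\le1+\frac{2m_1}{k}.
$$

The amplitude of $\tilde u$ at $\eta_1$ is $\tilde A=c_1A+c_2\bar B$. Using $|B|\le|A|$ and $\ln(1+x)\le\sqrt x$, we obtain

$$
\langle\ln|A|^2\rangle_\kappa\ge\langle\ln|\tilde A|^2\rangle_\kappa-2\sqrt{m_1/\kappa}. \tag{11}
$$

Put $\lambda=-ik$, $\xi_-=\tilde u$ and $\xi_+=(\tilde u'+h\tilde u)/\lambda$. Then

$$
\xi_+'=h\xi_++\Big(\lambda+\frac g\lambda\Big)\xi_-,\qquad \xi_-'=-h\xi_-+\lambda\xi_+,\qquad g=V+h'-h^2=m(H-2m).
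$$

The choice $h=H-m$ makes both $h$ and $g$ positive on $[\eta_I,\eta_1]$. The combinations $S,D=\frac12e^{-\lambda(\eta-\eta_I)}(\xi_+\pm\xi_-)$ start from $(1,0)$ and obey

$$
S'=hD+\frac{g}{2\lambda}(S-D),\qquad D'=hS-2\lambda D+\frac{g}{2\lambda}(S-D). \tag{12}
$$

For real $k$ we have $|S(\eta_1)|=|\tilde A|$. The function $\lambda S(\eta_1)$ is entire in $\lambda$. The Volterra form of (12) shows that $S(\eta_1)$ is bounded for $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\kappa$. Thus $\lambda S(\eta_1)/(\lambda+\kappa)$ is bounded and analytic in the right half-plane. The Poisson–Jensen inequality gives

$$
\langle\ln|\tilde A|\rangle_\kappa\ge\ln S(\eta_1)\big|_{\lambda=\kappa}. \tag{13}
$$

Now set $\lambda=\kappa$. The equations for $\xi_\pm$ preserve positivity, so $S-D>0$ and the $g$-terms in (12) are positive sources. Dropping them can only reduce $S$. Denote by $\alpha[h]$ the final value of $S$ for $g=0$. Its Volterra series has positive kernels, so $\alpha[h]$ increases with $h\ge0$.

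Extend $h$ by zero outside $[\eta_I,\eta_1]$. Then

$$
h\ge\hat h\equiv(h_d-4m_1)_+ .
$$

Inside the interval this follows from $H\ge h_d$ and $m\le m_1$. After it, $h_d\le H(\eta_1)=4m_1$. Before it, $h_d\le T_*\le2m_1$. Hence $S(\eta_1)\ge\alpha[\hat h]$.

For $h_d$ itself the problem can be solved. Consider the adjoint system

$$
-S_d'=h_dD_d,\qquad -D_d'=h_dS_d-2\kappa D_d,\qquad (S_d,D_d)\to(1,0)\quad(\eta\to+\infty).
$$

For $\eta>0$ its solution is $S_d\pm D_d=\sqrt{2x/\pi}\,e^xK_{1,0}(x)$, with $x=\kappa/2h_d$. For $\eta<0$ the forward solution is $S=1+h_d/2\kappa$, $D=h_d/2\kappa$. The conserved product $SS_d+DD_d$ gives

$$
\alpha_d(\kappa)\equiv\alpha[h_d]=\sqrt{\frac{x}{2\pi}}\,e^x\Big[\Big(1+\frac{d-1}{4x}\Big)K_1(x)+K_0(x)\Big],\qquad x=\frac{\kappa}{2H_*}. \tag{14}
$$

Since $xe^xK_1(x)\ge1$, we have $\alpha_d^2\ge\pi^{-1}(H_*/\kappa)^d$.

It remains to compare $\hat h$ with $h_d$. Let $(S,D)$ now be the forward solution for $\hat h$, and put $z=D/S$ and $z_d=D_d/S_d$. Then

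$$
\big[\ln(SS_d+DD_d)\big]'=-(h_d-\hat h)\,\frac{z+z_d}{1+zz_d}. \tag{15}
$$

Here $z'=\hat h(1-z^2)-2\kappa z$, and $z_d$ obeys the same equation with $h_d$ in reversed time. Because $|h_d'|\le2h_d^2$, the function $\min(1,h_d/\kappa)$ is a supersolution of both equations where $h_d>0$. As $h_d\le1/|\eta|$, it follows that $0\le z,z_d\le(\kappa|\eta|)^{-1/2}$ there. Integration of (15) gives

$$
\ln\frac{\alpha_d}{\alpha[\hat h]}\le4\int_0^\infty\min\Big(\frac1\eta,4m_1\Big)\frac{d\eta}{\sqrt{\kappa\eta}}=32\sqrt{m_1/\kappa}.
$$

Together with (11), (13) and (14), this proves (10).

### Soft modes

Inequalities (9) and (10) are useful for $\kappa\gg m_1$. A history far from rigid has $m_1\gg T_*$, and so part of the momentum range is lost. We show that the soft modes more than compensate for this.

Suppose that $(1/H)'\le\beta$ on $[0,\eta_1]$, where $0<\beta\le2$. Put

$$
T=(H_*m_*^\beta)^{1/(1+\beta)},\qquad R=m_1/T .
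$$

Then $T_*\le T\le H_*$, and $T=T_*$ for $\beta=2$. We claim that $R\ge\frac14$ and

$$
\int_{T/16}^{T/8}\mu_d(k)\,(1+N_k)\,\frac{dk}k\ge c\Big(\frac{T}{T_*}\Big)^3R^{3/4}. \tag{16}
$$

The constants in this argument may depend on $\beta$.

On $[0,\eta_1]$ we have $Hm^\beta\ge T^{1+\beta}$ and $H\ge4m$. These imply $R\ge\frac14$, $H\ge T$ and

$$
\eta_1=\int\frac{dm}{mH}\le\Big(\frac1\beta+\frac14\Big)\frac1T .
$$

Let $\eta_a=0$ for $d=1$ and $\eta_a=-1/T$ for $d=3$. By (4), $H\ge T/2$ on $[\eta_a,\eta_1]$. For $k\le T/8$ we have on this interval

$$
\epsilon\ge\sqrt2,\qquad \int_{\eta_a}^{\eta_1}\omega\,d\eta\le C+\tfrac14\ln R .
$$

In the second estimate we used $m\,d\eta\le\frac14\,d\ln m$ wherever $m>T$.

For $\epsilon\ge\frac54$, equations (2) preserve the convex cone $0\le p\le q/2$. Inside it, $q'\ge(\Delta'-\omega/2)q$. Hence the solution starting from $(\omega^{-1/2},0)$ at any $\eta\in[\eta_a,0]$ reaches

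$$
q(\eta_1)\ge c\,\frac{\sqrt T\,R^{3/8}}{m(\eta)}. \tag{17}
$$

After $\eta_1$ we have $k\le m/2$, so $s^2>\frac23$. By (1) and (3), $\epsilon$ does not increase, and it is below $1$ at $\eta_F$. The variables $q_\pm=q\pm p$ obey $q_\pm'=(\Delta'\pm\omega)q_\mp$. For a solution in the cone at $\eta_1$, they stay positive and do not decrease while $\epsilon\ge1$. Afterwards we use

$$
G=q_-^2+\frac{1-\epsilon}{1+\epsilon}\,q_+^2,\qquad G'=\Big(\frac{1-\epsilon}{1+\epsilon}\Big)'q_+^2\ge0 .
$$

At $\epsilon=1$ we have $G=q_-^2$, and always $G\le2(q^2+p^2)$. Every such solution therefore satisfies

$$
(q^2+p^2)(\eta_F)\ge\tfrac18\,q(\eta_1)^2. \tag{18}
$$

For $d=1$, (17) and (18) give $1+N_k\ge\|U\|^2/4\ge ckTR^{3/4}/m_*^2$. This proves (16).

For $d=3$, superpose the solutions (17) with unit weight over the starting times in $J=[-1/T,-1/(2T)]$. The superposition lies in the cone. By (1), $1/m\ge H_*/(2m_*T)$ on $J$.

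The conserved Wronskian $qp^{\rm out}-pq^{\rm out}$ of this superposition equals $\int_Ju^{\rm out}d\eta$. Its squared modulus is $k(q^2+p^2)(\eta_F)$. Hence, for $T/16\le k\le T/8$,

$$
\Big|\int_Ju^{\rm out}d\eta\Big|^2\ge c\,|J|^2R^{3/4}\frac{H_*^2}{m_*^2}.
$$

Taking for $f$ in (8) the indicator function of $J$, we find

$$
\int_{T/16}^{T/8}\frac{dk}{1+N_k}\le\frac{CTm_*^2}{H_*^2R^{3/4}} .
$$

The Cauchy–Schwarz inequality now gives (16).

## 4. Results

### The least spectrum and the least yield

Adding (9) and (10), we obtain for every history obeying (1)

$$
\exp\big\langle\ln\,[k^d(1+N_k)]\big\rangle_\kappa\ \ge\ \frac{H_*^d}{\pi}\,e^{-C\sqrt{m_1/\kappa}}\qquad(\kappa\ge m_1). \tag{19}
$$

For $d=1$ and $m_1\ll\kappa\ll H_I$, the left side is the mean Rayleigh–Jeans temperature at momenta of order $\kappa$. It is at least $H_I/\pi$, up to the displayed correction.

Measure the departure from the rigid state by $\delta=\int_0^{\eta_1}(1-w)\,d\ln\varphi\ge0$.

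**Theorem 1.** *For $d=1,3$ and every history obeying the dominant energy condition,*

$$
I_d\ \ge\ \frac1\pi\ln\frac{H_*}{(m_*^2H_*)^{1/3}}+c\,e^{3\delta/8}-C . \tag{20}
$$

*If in addition $w\le w_0$ on $[0,\eta_1]$, where $-1/3<w_0<1$, then*

$$
I_d\ \ge\ c(w_0)\Big(\frac{H_*}{m_*}\Big)^{(1-w_0)/(1+w_0)}-C . \tag{21}
$$

*Proof.* From (5),

$$
\langle\ln\mu_d\rangle_\kappa\ge d\ln\frac{\kappa}{H_*}-\frac{C\kappa}{H_*},\qquad \langle\mu_d\rangle_\kappa\le\big\langle\sqrt{k/H_*}\big\rangle_\kappa=\sqrt{2\kappa/H_*}.
$$

The arithmetic mean is at least the geometric mean, so (19) gives

$$
\langle\mu_dN\rangle_\kappa\ge\frac1\pi-C\sqrt{m_1/\kappa}-C\sqrt{\kappa/H_*}\qquad(m_1\le\kappa\le H_*).
$$

Integrate this with the measure $d\kappa/\kappa$. The resulting weight in $k$ is at most

$$
\int_{m_1}^\infty P_\kappa(k)\,\frac{d\kappa}{\kappa}=\frac{2}{\pi k}\arctan\frac{k}{m_1}.
$$

This is below $1/k$ everywhere and at most $1/(2k)$ for $k\le m_1$. Therefore

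$$
I_d\ge\frac1\pi\ln\frac{H_*}{m_1}-C+\frac12\int_0^{m_1}\mu_dN_k\frac{dk}{k},
$$

which holds trivially also when $m_1>H_*$. Applying (16) with $\beta=2$ gives

$$
I_d\ge\frac1\pi\ln\frac{H_*}{T_*}-\frac1\pi\ln R+cR^{3/4}-C .
$$

Half of the power absorbs the logarithm. Finally, $4R^3=m_1^2H(\eta_1)/(m_*^2H_*)=e^{3\delta/2}$, which proves (20).

For (21), use (16) with $\beta=(1+3w_0)/2$, for which $(T/T_*)^3=(H_*/m_*)^{(1-w_0)/(1+w_0)}$. ∎

### Optimality

**Theorem 2.** *Let $w=w_0>-1/3$ be constant for $\eta>0$, and for $d=3$ let the prehistory be de Sitter. In the rigid state $w_0=1$,*

$$
1+N_k=\frac1\pi\Big(\frac{H_*}{k}\Big)^d\Big[1+O\Big(\sqrt{T_*/k}+\sqrt{k/H_*}\Big)\Big]\qquad(4T_*\le k\le H_*), \tag{22}
$$

*and $I_d=\pi^{-1}\ln(H_*/T_*)+O(1)$. For $w_0<1$ we have $I_d\le C(w_0)(H_*/m_*)^{(1-w_0)/(1+w_0)}$. For $w_0>1$ we have $I_d\le C(w_0)$.*

*Proof.* Put $\beta=(1+3w_0)/2$ and define $T$ as above. In the de Sitter stage, $\epsilon$ is increasing and at most $\frac12$ until $H=k/2$. For $\eta>0$ it is decreasing, and it is at most $\frac12$ once $H\le\frac12\max(k,T)$.

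Use the second bound of (6) on these two outer stages. Between them use the first bound, with $\Delta'\le H$. This gives $N_k\le C$ for $k\ge H_*$, and

$$
1+N_k\le C\Big(\frac{H_*}{k}\Big)^{d-1}\Big(\frac{H_*}{\max(k,T)}\Big)^{2/\beta}\qquad(k\le H_*), \tag{23}
$$

with $C=C(w_0)$. Integration proves the statements for $w_0\ne1$. For $w_0=1$ it shows that the ranges $k<4T_*$ and $k>H_*$ contribute $O(1)$ to $I_d$.

To prove (22), compare (2) with the massless system $\omega=k$, $\Delta'=h_d$ on the whole line, whose transfer matrix we call $U^0$. The solutions leading to (14) remain valid for $\kappa=-ik$. Hence

$$
1+N_k^0=|\alpha_d(-ik)|^2=\frac1\pi\Big(\frac{H_*}{k}\Big)^d\Big[1+O\big(\sqrt{k/H_*}\big)\Big].
$$

Put $X=\sqrt{k/T_*}\ge2$. The interval on which $h_d\ge k/X$ lies inside $[\eta_I,\eta_F]$. On each side of it, both systems have a monotone $\epsilon\le1/X$. By (6), these outer parts change $r$ by $O(1/X)$.

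The interval itself has length at most $3X/(2k)$. On it, $m^2\le k^2X^{-5}$ and $\exp\int H\,d\eta=(XH_*/k)^{d/2}$. Duhamel's formula for this interval gives

$$
\|U-U^0\|\le e^{\int H d\eta}\int\big[(H-\Delta')+(\omega-k)\big]d\eta\le CX^{-5/2}\Big(\frac{H_*}{k}\Big)^{d/2}.
$$

Since $\|U^0\|\ge c(H_*/k)^{d/2}$, the total relative error is $O(1/X)$. This proves (22), and integration gives $I_d$. ∎

Thus the coefficient in (20) and the exponent in (21) cannot be improved. The condition $w\le1$ cannot be relaxed either, since the mass singularity disappears for every stiffer constant equation of state.

The last positive term of (20) identifies the extremal histories. If $I_d$ exceeds the rigid value by a bounded amount, then $\delta$ is bounded. If $I_d$ is merely $O(\ln(H_*/m_*))$, then $\delta\le\frac83\ln\ln(H_*/m_*)+O(1)$. By (1), the stage $[0,\eta_1]$ lasts at least $\frac13\ln(H_*/4m_*)$ e-folds. In either case, the mean of $w$ over this stage tends to $1$ as $m_*/H_*\to0$.

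### Creation after inflation

Let de Sitter inflation with physical Hubble rate $H_{\rm inf}\ge4M$ end at the scale factor $a_e$, with the field in the Bunch–Davies state. Let it be followed by any history obeying (1) in which $H/m\to0$. Then the final density $n$ of longitudinal bosons satisfies

$$
a^3n=\frac{1}{2\pi^2}\int_0^\infty k^2N_k\,dk\ \ge\ \frac{(a_eH_{\rm inf})^3}{3\pi^3}\Big(\ln\frac{H_{\rm inf}}{M}-C\Big). \tag{24}
$$

Indeed, by (1) and (3) the supremum and the variation of $\epsilon$ vanish in the far past and the far future. By (6), $N_k$ converges as both endpoints are removed. It is dominated by a history-dependent multiple of $\max(1,H_*^2/k^2)$, so (20) passes to the limit. It remains to note that $\mu_3\le(k/H_*)^3$ and $\ln(H_*/T_*)=\frac23\ln(H_{\rm inf}/M)$.

For the rigid state, (24) is an equality up to the value of $C$. In view of (22) and (23), only $k\ge2H_*$ needs checking. There we use the variables $q=u'/\sqrt\Omega$ and $p=\sqrt\Omega\,u$, with $\Omega^2=k^2-V\ge k^2/4$. They obey a system of the form (2) with $\Delta=-\frac12\ln\Omega$, and they define the same asymptotic particles.

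The de Sitter stage and the jump of $V$ at $\eta=0$ contribute $O(H_*^2/k^2)$ to $r$. In the rigid stage, $|\epsilon|=(12H^3+2T_*^3)/(4\Omega^3)$ decreases and contributes $O(H_*^3/k^3)$. Hence $N_k=O(H_*^4/k^4)$, and this range adds only $O(H_*^3)$ to (24).

### Summary

The intensive creation found in [1] for the rigid state occurs for every equation of state obeying the dominant energy condition, and the rigid state is its weakest case. The quantity $m^2H$, conserved in that state, is monotone in all the others. Its initial value sets the cutoff of the least possible mass singularity. The estimate $T\sim H_I$ becomes the sharp bound (19).

These results concern a light linear field, $m_*\ll H_*$, and the additive constants have not been optimized. They bound the number of bosons created. The later decay, dilution and thermalization of the bosons, including the proposed origin of the microwave background [1], are separate questions.
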